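\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp inequalities for the Stanley partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P81, 11P82; Secondary 05A17, 05A20}
\keywords{Stanley's partitions, partition inequalities, Erd\H{o}s's recurrence, elementary methods}

\begin{abstract}
Let $p_i(n)$ count the partitions of $n$ in which the number of odd parts, less the number of odd parts of the conjugate, is congruent to $i$ modulo $4$. Put $c_n=\abs{p_0(n)-p_2(n)}$. A.~Berkovich and F.~Garvan proved that $c_{2n+1}<c_{2n}$ for $n\ge1$. They also conjectured an upper bound for $c_{2n}$ and a lower bound for $c_{2n+1}$, both asymptotically exact, and asked for an elementary proof.

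We prove both conjectures by a real-variable argument, and replace their inequality by
\[
\tfrac53\,c_{2n+1}\le c_{2n}<(1+\sqrt2)\,c_{2n+1}<c_{2n+2},\qquad n\ge1,
\]
where the constants are best possible. These results come from an elementary approximation to $c_n$ with an explicit, exponentially small relative error. With the help of a Rademacher-type series we also show that $c_{2n}/c_{2n+1}$ increases strictly from $n=14$ onwards.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
For a partition $\pi$, write $\pi'$ for its conjugate and $\mathcal O(\pi)$ for the number of its odd parts. For $i=0,2$, let $p_i(n)$ count the partitions of $n$ with $\mathcal O(\pi)-\mathcal O(\pi')\equiv i\pmod 4$, and put
\[
c_n=\abs{p_0(n)-p_2(n)}.
\]
As usual, $(a_1,\dots,a_r;q)_\infty=\prod_{l=1}^r\prod_{j\ge0}(1-a_lq^j)$ and $E(q)=(q;q)_\infty$. R.~Stanley \cite{St} found that
\begin{equation}\label{eq:stanley}
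\sum_{n\ge0}(p_0(n)-p_2(n))q^n=\frac{(-q;q^2)_\infty}{(q^4,-q^2,-q^2;q^4)_\infty}
=\frac{E^4(q^2)E^2(q^8)}{E(q)E^6(q^4)}.
\end{equation}
G.~Andrews \cite{An} deduced a congruence modulo $5$ for $p_0(n)$, and W.~Chen, K.~Ji and A.~Zhu \cite{CJZ} interpreted it in terms of hook lengths. H.~Swisher determined the sign of $p_0(n)-p_2(n)$ for large $n$ by the circle method (see \cite{BG}). A.~Berkovich and F.~Garvan \cite{BG} then dissected \eqref{eq:stanley} into its even and odd parts. They showed that, for $i=0,1$, the sign of $p_0(2n+i)-p_2(2n+i)$ is always $(-1)^n$, and that
\begin{equation}\label{eq:F}
F_i(q):=\sum_{n\ge0}c_{2n+i}q^n=\frac1{E(q)\,(q^{1+2i},q^2,q^4,q^6,q^{7-2i};q^8)_\infty}.
\end{equation}
From this they obtained
\begin{equation}\label{eq:BG}
c_{2n}>c_{2n+1},\qquad n\ge1.
\end{equation}
Our first result is the optimal form of \eqref{eq:BG}.

\begin{theorem}\label{thm:ratio}
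For $n\ge1$,
\begin{equation}\label{eq:ratio}
\tfrac53\,c_{2n+1}\le c_{2n}<(1+\sqrt2)\,c_{2n+1}<c_{2n+2},
\end{equation}
with equality on the left only for $n=2$. Moreover, $c_{2n}>2c_{2n+1}$ if and only if $n\ge13$.
\end{theorem}

Put
\[
A=\frac{13\pi^2}{48},\qquad
K_i=\frac{\sqrt{13/6}}{32\sin((2i+1)\pi/8)}=\frac{\sqrt A}{4\pi}\cos\frac{(2i+1)\pi}8 ,
\]
so that $A=2.67301\ldots$, $K_0=0.12020\ldots$, $K_1=0.04978\ldots$ and $K_0/K_1=1+\sqrt2$. Meinardus's theorem was used in \cite{BG} to show that
\begin{equation}\label{eq:asym}
c_{2n+i}\sim K_i\,n^{-1}e^{2\sqrt{An}}.
\end{equation}
Hence no number other than $1+\sqrt2$ can stand in its place in \eqref{eq:ratio}. The elementary upper bound in \cite{BG} exceeds \eqref{eq:asym} by a factor of order $\sqrt n$. That paper ends with two conjectured inequalities, and with a prize for an elementary proof of them. We prove both.

\begin{theorem}[Conjectures of Berkovich and Garvan]\label{thm:conj}
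We have
\begin{align}
c_{2n}&<\frac{\sqrt{13/6}}{32\sin(\pi/8)}\,\frac1n\exp\Bigl\{\tfrac\pi2\sqrt{\tfrac{13n}3}\Bigr\},\qquad n\ge1,\label{eq:conj0}\\
c_{2n+1}&>\frac{\sqrt{13/6}}{32\cos(\pi/8)}\,\frac1n\exp\Bigl\{\tfrac\pi2\sqrt{\tfrac{13n}3}\Bigr\},\qquad n\ge2.\label{eq:conj1}
\end{align}
\end{theorem}

Both theorems follow from a single estimate. For $x>0$ let
\[
\mu(x)=2\sqrt{Ax},\qquad h(x)=\frac{e^{\mu(x)}}x\Bigl(1-\frac1{\mu(x)}\Bigr).
\]
For $N=2n+i\ge1$ let $\xi_N=\frac N2-\frac1{48}$, $\mu_N=\mu(\xi_N)$ and $M_N=K_ih(\xi_N)$.

\begin{theorem}[Approximation Theorem]\label{thm:approx}
For $N\ge24$,
\begin{equation}\label{eq:approx}
\Bigl|\frac{c_N}{M_N}-1\Bigr|\le\frac1{100}\min\bigl\{1,\,e^{1-\mu_N/100}\bigr\}\le\frac1{\mu_N}.
\end{equation}
\end{theorem}

The proofs of Theorems \ref{thm:ratio}--\ref{thm:approx} are elementary in the sense that they use no complex function theory and no circle method. The variable $q$ stays in $(0,1)$. Besides calculus and a short table, we need the triple product identity, the theta inversion formula at real arguments, and the uniqueness theorem for the real Laplace transform. The second of these has an elementary proof due to G.~P\'olya \cite{P}. The third is a consequence of the Weierstrass approximation theorem.

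We start from the recurrence by which P.~Erd\H{o}s \cite{E} found the asymptotics of $p(n)$ up to a constant, later evaluated by D.~J.~Newman \cite{Ne}. For recent elementary bounds see \cite{Ak}, \cite{CS}. Induction on such a recurrence preserves a relative error but does not reduce it. To make the error decay we combine the recurrence with a second linear relation, Lemma \ref{lem:balance}. This is an analogue of the tail-sum identity of renewal theory \cite{EFP}.

Section \ref{sec:2} collects the properties of $F_i(q)$ that we need. In Section \ref{sec:3} we construct an approximate solution of the recurrence. The Approximation Theorem is proved in Section \ref{sec:4}, and Theorems \ref{thm:ratio} and \ref{thm:conj} in Section \ref{sec:5}. In Section \ref{sec:6} we leave elementary methods and use a formula of E.~Sussman \cite{Su} to prove the following.

\begin{theorem}\label{thm:mono}
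The ratio $c_{2n}/c_{2n+1}$ increases strictly to $1+\sqrt2$ for $n\ge14$, and $14$ cannot be replaced by $13$.
\end{theorem}

Sussman's formula would also give a shorter, non-elementary proof of Theorem \ref{thm:conj}. It is not used before Section \ref{sec:6}. We know of no earlier proof of \eqref{eq:conj0} and \eqref{eq:conj1}.

\section{The recurrence and the inversion formula}\label{sec:2}
In Sections \ref{sec:2}--\ref{sec:4} we fix $i\in\{0,1\}$ and write
\[
F=F_i,\quad a_n=c_{2n+i},\quad \delta=\frac{24i-1}{48},\quad x_n=n+\delta,\quad M(x)=K_ih(x).
\]
Thus $M_{2n+i}=M(x_n)$. By \eqref{eq:F}, $F(q)=\prod_{d\ge1}(1-q^d)^{-m_d}$, where $m_d=1$ if $d\equiv0,\pm(3-2i)\pmod 8$ and $m_d=2$ otherwise. Put
\[
\sigma(k)=\sum_{d\mid k}m_d\,d,\qquad L(q)=\sum_{k\ge1}\sigma(k)q^k=\frac{qF'(q)}{F(q)}.
\]
Then
\begin{equation}\label{eq:rec}
na_n=\sum_{k=1}^n\sigma(k)a_{n-k},
\end{equation}
and
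\begin{equation}\label{eq:sig}
\sigma(k)\ge k,\qquad \sum_{k\le n}\sigma(k)\le\sum_{d\le n}2d\lfloor n/d\rfloor\le2n^2.
\end{equation}
Table \ref{table1} lists the first values of $c_N$ and $M_N$. The former can be checked with \eqref{eq:rec}.

\begin{table}[ht]
\small
\[
\begin{array}{r|rr|rr||r|rr|rr}
n&c_{2n}&M_{2n}&c_{2n+1}&M_{2n+1}&n&c_{2n}&M_{2n}&c_{2n+1}&M_{2n+1}\\\hline
0&1&&1&0.56&16&3305&3299&1631&1625\\
1&2&2.16&1&1.34&17&4650&4657&2277&2284\\
2&5&4.73&3&2.79&18&6525&6517&3193&3184\\
3&9&9.38&5&5.33&19&9041&9050&4395&4405\\
4&18&17.40&10&9.63&20&12486&12476&6063&6052\\
5&30&30.73&16&16.66&21&17070&17082&8247&8259\\
6&53&52.20&29&27.84&22&23255&23241&11218&11203\\
7&85&85.96&44&45.23&23&31414&31431&15090&15108\\
8&139&137.90&73&71.74&24&42289&42269&20285&20263\\
9&215&216.40&110&111.46&25&56522&56544&27013&27037\\
10&335&333.14&172&170.12&26&75285&75260&35927&35900\\
11&502&504.33&253&255.58&27&99665&99694&47416&47446\\
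12&755&752.25&382&378.62&28&131499&131465&62466&62431\\
13&1104&1107.21&550&553.87&29&172576&172616&81760&81802\\
14&1614&1610.25&805&801.03&30&225763&225718&106805&106756\\
15&2312&2316.47&1142&1146.50&31&293952&294003&138733&138788
\end{array}
\]
\caption{Exact values of $c_N$, and values of $M_N$ to within one unit in the last place shown}
\label{table1}
\end{table}

\begin{lemma}\label{lem:R}
Let $R(y)=\sum_{k\le y}\sigma(k)-\frac A2y^2$. For $y\ge0$,
\[
\abs{R(y)}\le Q(y):=8y+y^2/25.
\]
\end{lemma}

\begin{proof}
Let $G(y)=\sum_{d\le y}m_dd-\frac{13}{16}y^2$. Since $\frac A2=\frac{13}{16}\zeta(2)$, we have $R(y)=\sum_{j\ge1}G(y/j)$. From $0\le\sum_{d\le y}m_dd\le2y^2$ we get $\abs{G(y)}\le\frac{19}{16}y^2$.

We also have $\abs{G(y)}\le2y$. For $y\le8$ this is read off from the partial sums of $m_dd$. These are $2,6,9,17,22,34,48,56$ if $i=0$, and $1,5,11,19,29,41,48,56$ if $i=1$. The bound extends to all $y$ because
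\[
G(y+8)-G(y)=8\sum_{d\le y}m_d-13y+4
\]
has period $8$ and absolute value at most $14$.

Now apply the linear bound for $j\le30$ and the quadratic bound for $j>30$. It remains to note that $\sum_{j\le30}j^{-1}<4$ and $\frac{19}{16}\cdot\frac1{30}<\frac1{25}$.
\end{proof}

Next we put $B=\pi^2/2$, $\kappa=\frac1{2\sqrt\pi}\cos\frac{(2i+1)\pi}8$ and
\[
\chi(j)=\begin{cases}13,&\text{if }8\mid j,\\ -1-2\cos\bigl((3-2i)\pi j/4\bigr),&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:inv}
For $s>0$,
\begin{equation}\label{eq:inv}
\widehat F(s):=e^{-\delta s}F(e^{-s})=\kappa\sqrt s\,e^{A/s+D(s)},\qquad
D(s)=\sum_{j,k\ge1}\frac{\chi(j)}je^{-Bjk/s}.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ and real $z$, theta inversion followed by the triple product identity gives
\begin{multline*}
\sum_{j=-\infty}^\infty(-1)^je^{-t(j+z)^2}
=2\sqrt{\frac\pi t}\sum_{k\ge0}e^{-\pi^2(2k+1)^2/(4t)}\cos(2k+1)\pi z\\
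=2\sqrt{\frac\pi t}\,e^{-\pi^2/(4t)}\cos\pi z\prod_{k\ge1}(1-w^k)(1+2w^k\cos2\pi z+w^{2k}),
\end{multline*}
where $w=e^{-2\pi^2/t}$. The choice $t=3s/2$, $z=1/6$ yields
\[
e^{-s/24}E(e^{-s})=\sqrt{2\pi/s}\;e^{-\pi^2/(6s)}E(e^{-8B/s}).
\]
By \eqref{eq:F} and the triple product identity,
$F(q)=E(q)^{-2}\sum_j(-1)^jq^{4j^2+(2i+1)j}$.
So the choice $t=4s$, $z=(2i+1)/8$ yields, with $w=e^{-B/s}$,
\[
\widehat F(s)=\kappa\sqrt s\,e^{A/s}\prod_{k\ge1}\frac{(1-w^k)(1+2w^k\cos2\pi z+w^{2k})}{(1-w^{8k})^2}.
\]
The logarithm of this product is $D(s)$.
\end{proof}

Logarithmic differentiation of \eqref{eq:inv} gives
\begin{equation}\label{eq:L}
L(e^{-s})+\delta=-\frac{\widehat F'(s)}{\widehat F(s)}=\frac A{s^2}-\frac1{2s}-D'(s).
\end{equation}
We shall also use
\begin{equation}\label{eq:dM}
(\log h)'(x)=\frac{2A}\mu\Bigl(1-\frac3\mu+\frac1{\mu-1}\Bigr),\qquad
\frac{2A}{\mu}\Bigl(1-\frac2\mu\Bigr)<(\log h)'(x)<\frac{2A}\mu,
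\end{equation}
valid for $\mu=\mu(x)\ge2$.

\section{An approximate solution of the recurrence}\label{sec:3}
Let
\[
\Theta(\mu)=\cosh\mu-4+6\cos\mu-4\cos(\sqrt2\,\mu)+\cos(\sqrt3\,\mu).
\]
This is a fourth difference in $\alpha$ of $\cosh(\sqrt\alpha\,\mu)$, so $\Theta(\mu)=O(\mu^8)$ as $\mu\to0$. Define a continuous function by
\[
\phi(x)=\frac\kappa{\sqrt\pi}\,\frac d{dx}\,\frac{\Theta(\mu(x))}{\sqrt x}\quad(x>0),\qquad \phi(x)=0\quad(x\le0).
\]
Write $\widehat f(s)=\int_0^\infty e^{-sx}f(x)\,dx$ for functions $f$ of $x$. The transform of $\cosh(2\sqrt{\alpha x})/\sqrt{\pi x}$ is $s^{-1/2}e^{\alpha/s}$ for real $\alpha$, as termwise integration shows. Hence
\begin{equation}\label{eq:phihat}
\widehat\phi(s)=\kappa\sqrt s\,e^{A/s}\bigl(1-e^{-A/s}\bigr)^4.
\end{equation}
If $g(\mu)=\Theta(\mu)-\frac12e^\mu$, then $\phi(x)-M(x)=\frac{2K_i}x\bigl(g'(\mu)-g(\mu)/\mu\bigr)$. Here $\abs g\le15.5$ and $\abs{g'}\le13.9$. The least positive $x_n$ is $47/48$ for $i=0$ and $23/48$ for $i=1$. It follows that
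\begin{equation}\label{eq:phiM}
\abs{\phi(x_n)-M(x_n)}\le5\qquad\text{whenever }x_n>0.
\end{equation}

Now put
\[
\eps_n=a_n-\phi(x_n),\qquad \rho(x)=\sum_{k\ge1}\sigma(k)\phi(x-k)-(x-\delta)\phi(x),\qquad \rho_n=\rho(x_n).
\]
Since $\delta<1$, \eqref{eq:rec} gives
\begin{equation}\label{eq:erec}
n\eps_n=\sum_{k=1}^n\sigma(k)\eps_{n-k}+\rho_n.
\end{equation}
Although $\phi$ grows like $e^{\mu}$, the residual $\rho$ grows only polynomially. This is because $B>A$. The expansion used below is of the kind introduced for divisor sums by Vorono\"{\i} and Wigert \cite{W}.

\begin{lemma}\label{lem:rho}
For $n\ge32$ we have $\abs{\rho_n}\le4n^2$.
\end{lemma}

\begin{proof}
We have $\widehat\rho=(L(e^{-s})+\delta)\widehat\phi+\widehat\phi\,'$. By \eqref{eq:L} and \eqref{eq:phihat},
\begin{align}
\widehat\rho(s)&=-4\kappa As^{-3/2}(1-e^{-A/s})^3-D'(s)\widehat\phi(s),\label{eq:rhohat}\\
D'(s)\widehat\phi(s)&=\kappa A^4B\sum_{j,k\ge1}k\chi(j)\int_{[0,1]^4}s^{-11/2}e^{-(Bjk+A(T-1))/s}\,dt_1\cdots dt_4,\label{eq:Dphi}
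\end{align}
where $T=t_1+\dots+t_4$.

For $b\ge0$, the function $s^{-3/2}e^{-b/s}$ is the transform of $\sin(2\sqrt{bx})/\sqrt{\pi b}$, which has absolute value at most $2\sqrt{x/\pi}$. So the first term in \eqref{eq:rhohat} is the transform of a function bounded by $64\kappa A\sqrt{x/\pi}<27\sqrt x$.

For $b>0$, the function $s^{-11/2}e^{-b/s}$ is the transform of $\pi^{-1/2}b^{-5/2}x^2S(2\sqrt{bx})$, where
\begin{align*}
S(z)&=\frac{z^5}{768}\int_{-1}^1(1-t^2)^4\cos zt\,dt\\
&=\Bigl(1-\frac{45}{z^2}+\frac{105}{z^4}\Bigr)\sin z+\Bigl(\frac{10}z-\frac{105}{z^3}\Bigr)\cos z.
\end{align*}
This too follows by termwise integration. The first expression gives $\abs{S(z)}\le z^5/945$. The second gives
\[
S(z)^2\le1+10z^{-2}+135z^{-4}+1575z^{-6}+11025z^{-8}.
\]
Using these for $z\le4.25$ and $z\ge4.25$ respectively, we get $\abs{S(z)}\le1.53$.

Next we claim that
\[
\int_{[0,1]^4}(1+\theta(T-1))^{-5/2}\,dt_1\cdots dt_4\le1\qquad\text{for }0\le\theta\le\frac AB=\frac{13}{24}.
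\]
The integral is convex in $\theta$ and equals $1$ at $\theta=0$. The regions $T<1$ and $T>2$ have volumes $\frac1{24}$ and $\frac12$. So at $\theta=\frac{13}{24}$ the integral is at most
$\frac1{24}(\frac{24}{11})^{5/2}+\frac{11}{24}+\frac12(\frac{24}{37})^{5/2}<1$, and the claim follows.

We apply the claim with $\theta=A/(Bjk)$. It shows that \eqref{eq:Dphi} is the transform of a locally uniformly convergent series of continuous functions, dominated by
\[
1.53\,\pi^{-1/2}A^4B^{-3/2}\zeta(\tfrac32)\,\kappa Z\,x^2<10.6\,\kappa Z\,x^2,\qquad Z=\sum_{j\ge1}\frac{\abs{\chi(j)}}{j^{5/2}}.
\]
The first eight terms of $Z$ total less than $0.91$ if $i=0$ and less than $2.76$ if $i=1$. The remaining terms total less than $0.09$. As $\kappa<0.261$ and $\kappa<0.108$ respectively, $\kappa Z<0.31$ in both cases. By uniqueness of the Laplace transform,
\[
\abs{\rho(x)}\le27\sqrt x+3.3x^2.
\]
For $n\ge32$ we have $x_n\le1.015n$, and the lemma follows.
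\end{proof}

To state the second linear relation we introduce the positive decreasing sequence
\[
\psi_n=\int_0^1\frac{q^{n-1}}{F(q)}\,dq=\int_0^\infty\frac{e^{-sx_n}}{\widehat F(s)}\,ds,\qquad n\ge1.
\]

\begin{lemma}[Balance Lemma]\label{lem:balance}
For $n\ge1$,
\begin{equation}\label{eq:balance}
\sum_{j\ge0}\psi_{n+j}\Bigl(\rho_{n+j}+\sum_{k=1}^n\sigma(k+j)\eps_{n-k}\Bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(q)=\sum_{m\ge n}\eps_mq^m$. By \eqref{eq:erec}, the expression in parentheses is the coefficient of $q^{n+j}$ in $qY'-LY=qF\cdot(Y/F)'$. It is $O(j^2)$ as $j\to\infty$, while $1/F(q)$ vanishes faster than any power of $1-q$ as $q\to1^-$. We may therefore integrate termwise, and the left side of \eqref{eq:balance} equals $\int_0^1(Y/F)'\,dq$.

Clearly $Y(0)=0$. As $x\to\infty$ we have $\phi(x)\sim M(x)$, so $\phi(x+y)/\phi(x)\to1$ uniformly for $0\le y\le1$. Together with \eqref{eq:inv} and \eqref{eq:phihat}, this gives
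\[
\sum_{m\ge0}\phi(x_m)e^{-sx_m}\sim\widehat\phi(s)\sim\widehat F(s)=\sum_{m\ge0}a_me^{-sx_m}\qquad(s\to0^+).
\]
Hence $Y(q)/F(q)\to0$ as $q\to1^-$, and the integral vanishes.
\end{proof}

\section{Proof of the Approximation Theorem}\label{sec:4}
We first show that the relative error never exceeds one per cent.

\begin{lemma}\label{lem:percent}
For $n\ge12$ we have $\abs{a_n-M(x_n)}\le M(x_n)/100$.
\end{lemma}

\begin{proof}
For $n\le31$ see Table \ref{table1}. Let $t_m=a_m/101-\abs{\eps_m}$. The table and \eqref{eq:phiM} show that $t_m\ge-6$ for $0\le m\le31$. (If $i=0$, then $\eps_0=1$.) They also show that, for both values of $i$, the numbers $t_{20},\dots,t_{31}$ are at least
\[
43,\ 63,\ 90,\ 125,\ 172,\ 237,\ 322,\ 433,\ 577,\ 761,\ 1002,\ 1312,
\]
respectively. Thus $\sum_{m=20}^{31}t_m>5000$ and $\sum_{m=20}^{31}(32-m)t_m>18000$.

We prove by induction that $t_n\ge32$ for $n\ge32$. Write $n=32+j$. By \eqref{eq:rec}, \eqref{eq:erec}, \eqref{eq:sig} and Lemma \ref{lem:rho},
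\begin{align*}
nt_n&\ge\sum_{k=1}^n\sigma(k)t_{n-k}-\abs{\rho_n}
\ge\sum_{m=20}^{n-1}(n-m)t_m-12n^2-4n^2\\
&\ge18000+5000j+16j(j+1)-16(32+j)^2=1616+3992j\ge32n.
\end{align*}
By \eqref{eq:phiM} we now have $\abs{a_n-M(x_n)}<a_n/101$, which implies the lemma.
\end{proof}

This proves \eqref{eq:approx} when $\mu_N\le100$. For the rest of this section we assume that $\mu=\mu(x_n)>100$, and we write
\[
x=x_n,\qquad v=\sqrt{A/x}=2A/\mu,\qquad u=0.97v.
\]
Then $n\ge935$, $v<0.0535$ and $u<0.052$. Define decreasing weights of total mass $1$, and their mean, by
\[
\omega_j=\frac{\psi_{n+j}}{\sum_{l\ge0}\psi_{n+l}}\quad(j\ge0),\qquad \tau=\sum_{j\ge0}j\omega_j.
\]

\begin{lemma}\label{lem:weights}
We have $\omega_0\le1.04u$, $0.9\le\tau u\le1$ and $\omega_j\le0.06\,n^4/(n+j)^4$.
\end{lemma}

\begin{proof}
For $r=0,1,2$ let $P_r=\int_0^\infty s^{-r}e^{-sx}\widehat F(s)^{-1}ds$. Let $P_r^*$ be the same integral with $\widehat F(s)$ replaced by $\kappa\sqrt se^{A/s}$. The classical formula
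$\int_0^\infty s^{-1/2}e^{-sx-A/s}ds=\sqrt{\pi/x}\,e^{-\mu}$ and its derivatives in $A$ give
\[
P_0^*=\Psi(x):=\kappa^{-1}\sqrt{\pi/x}\,e^{-\mu(x)},\qquad P_1^*=\frac{\Psi(x)}v,\qquad P_2^*=\frac{\Psi(x)}{v^2}\Bigl(1+\frac1\mu\Bigr).
\]
For $s\le\frac12$ we have $\abs{D(s)}\le2.5\,e^{-\pi^2}(1-e^{-\pi^2})^{-2}<0.0002$. The range $s\ge\frac12$ contributes at most $e^{-x/2}$ to either integral; for $P_r$ we use $F\ge1$. Since $\mu<0.11x$, this contribution is less than $10^{-4}P_r^*$. Hence $\abs{P_r/P_r^*-1}<0.001$.

From
\[
\frac1s\le\frac1{1-e^{-s}}\le\frac1s+1,\qquad \frac1{s^2}-\frac1{12}\le\frac{e^{-s}}{(1-e^{-s})^2}\le\frac1{s^2}
\]
we obtain
\[
\psi_n=P_0,\qquad P_1\le\sum_j\psi_{n+j}\le P_1+P_0,\qquad P_2-\frac{P_0}{12}\le\sum_jj\psi_{n+j}\le P_2.
\]
Therefore $\omega_0\le1.003v$ and $0.94\le\tau v\le1.02$, which gives the first two assertions. For the third, note that $\abs{\psi_m/\Psi(x_m)-1}<0.001$ for all $m\ge n$, and that $m^4\Psi(x_m)$ decreases in this range.
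\end{proof}

Write
\[
\sum_{j\ge0}\omega_j\sigma(k+j)=A(k+\tau)+\eta_k,\qquad \bar\rho=\sum_{j\ge0}\omega_j\rho_{n+j}.
\]
We divide \eqref{eq:balance} by $2A\sum_l\psi_{n+l}$ and subtract the result from the right side of \eqref{eq:erec}. This gives
\begin{equation}\label{eq:key}
n\eps_n=\sum_{k=1}^n\beta_k\eps_{n-k}+\rho_n-\frac{\bar\rho}{2A},\qquad
\beta_k=(\sigma(k)-k)+\frac{k-\tau}2-\frac{\eta_k}{2A}.
\end{equation}
Unlike \eqref{eq:erec}, this recurrence contracts the relative error.

\begin{lemma}[Contraction Lemma]\label{lem:contr}
We have
\[
\sum_{k\ge1}\abs{\beta_k}e^{-uk}\le0.993\,n,\qquad \sum_{k=1}^n\abs{\beta_k}\le n^3,\qquad \abs{\bar\rho}\le n^3.
\]
\end{lemma}

\begin{proof}
We treat the three terms of $\beta_k$ in turn. The first is nonnegative. Since $B/u>94$, we have $\abs{D'(u)}<1$. So \eqref{eq:L} gives
\begin{equation}\label{eq:T1}
\sum_{k\ge1}(\sigma(k)-k)e^{-uk}\le\frac{A-1}{u^2}-\frac1{2u}+2<\frac{A-1}{u^2}.
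\end{equation}

The weights $e^{-uk}$, $k\ge1$, have total mass at most $1/u$. After normalization their mean lies in $[1/u,1/u+1]$ and their variance is at most $1/u^2$. By Lemma \ref{lem:weights}, the mean is within $0.152/u$ of $\tau$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:T2}
\sum_{k\ge1}\frac{\abs{k-\tau}}2e^{-uk}\le\frac{\sqrt{1+0.152^2}}{2u^2}<\frac{0.51}{u^2}.
\end{equation}

For the third term we use $\sigma(l)-Al=R(l+\frac12)-R(l-\frac12)$ and sum by parts:
\[
\eta_k=-\omega_0R(k-\tfrac12)+\sum_{j\ge0}(\omega_j-\omega_{j+1})R(k+j+\tfrac12).
\]
Apply Lemma \ref{lem:R}, and sum by parts again with $Q$ in place of $R$. The result is
\begin{equation}\label{eq:eta}
\abs{\eta_k}\le2\omega_0Q(k-\tfrac12)+8+\tfrac2{25}(k+\tau).
\end{equation}
By convexity, $Q(k-\frac12)e^{-uk}\le\int_{k-1}^kQ(y)e^{-uy}dy$. Hence
\begin{equation}\label{eq:T3}
\begin{split}
u^2\sum_{k\ge1}\abs{\eta_k}e^{-uk}&\le2\omega_0\Bigl(8+\frac2{25u}\Bigr)+8u+\frac2{25}(1+\tau u)\\
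&\le24.64u+0.3264<1.61<0.31\cdot2A.
\end{split}
\end{equation}
Combining \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T3}, we find that
\[
\sum_{k\ge1}\abs{\beta_k}e^{-uk}\le\frac{A-0.18}{u^2}=\frac{A-0.18}{0.9409A}\,x<0.992x<0.993n.
\]

For $k\le n$, \eqref{eq:eta} and $\tau<n$ give $\abs{\eta_k}\le n^2/10$. With \eqref{eq:sig} this proves the second assertion. Finally, Lemmas \ref{lem:rho} and \ref{lem:weights} give $\abs{\bar\rho}\le0.24n^4\sum_{j\ge0}(n+j)^{-2}\le n^3$.
\end{proof}

We can now finish the proof. Let
\[
\Omega(y)=\tfrac1{100}M(y)\min\{1,e^{1-\mu(y)/100}\}.
\]
We show by induction that $\abs{a_n-M(x_n)}\le\Omega(x_n)$ for $n\ge12$. By Lemma \ref{lem:percent} we may assume, as above, that $\mu>100$. The induction hypothesis, Table \ref{table1} and \eqref{eq:phiM} give $\abs{\eps_0}\le7$ and $\abs{\eps_m}\le\Omega(x_m)+7$ for $1\le m<n$.

Let $x_1\le y\le x$, so that $\mu(y)>3$. If $\mu(y)<100$, then \eqref{eq:dM} gives $(\log\Omega)'(y)\ge0.0098\cdot2A\ge u$. If $\mu(y)>100$, it gives $(\log\Omega)'(y)\ge0.97\cdot2A/\mu(y)\ge u$. Therefore
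\[
\abs{\eps_{n-k}}\le\Omega(x)e^{-uk}+7,\qquad1\le k\le n.
\]
Now \eqref{eq:key} and Lemmas \ref{lem:rho} and \ref{lem:contr} yield $n\abs{\eps_n}\le0.993\,n\,\Omega(x)+9n^3$. Thus
\[
\abs{a_n-M(x)}\le0.993\,\Omega(x)+9n^2+5.
\]
Since $n,x<\mu^2$, we have $\Omega(x)/n^2>10^{-3}e^{0.99\mu}\mu^{-6}>10^{27}$. So the right side is less than $\Omega(x)$, and the induction is complete.

The second inequality in \eqref{eq:approx} holds because $\min\{1,e^{1-y}\}\le1/y$ for $y>0$. \qed

\section{Proof of Theorems \ref{thm:ratio} and \ref{thm:conj}}\label{sec:5}
We begin with \eqref{eq:conj0}. For all $n\ge1$,
\[
c_{2n}\le M_{2n}(1+1/\mu_{2n}).
\]
For $n\ge12$ this is contained in \eqref{eq:approx}. For $n\le11$, Table \ref{table1} gives $c_{2n}<1.06M_{2n}$, while $1/\mu_{2n}>0.09$. Next,
\begin{equation}\label{eq:dlog}
\frac d{dy}\log\frac{e^{\mu(y)}}y=2A\,\frac{\mu(y)-2}{\mu(y)^2},
\end{equation}
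which is positive for $y\ge\xi_2$. Since $\xi_{2n}<n$, we get
\[
c_{2n}\le K_0\frac{e^{\mu_{2n}}}{\xi_{2n}}\bigl(1-\mu_{2n}^{-2}\bigr)<K_0\frac{e^{\mu(n)}}n,
\]
and this is \eqref{eq:conj0}.

For \eqref{eq:conj1}, let $n\ge2$ and $\mu=\mu_{2n+1}$. The right side of \eqref{eq:dlog} decreases for $y\ge2$. Also $\xi_{2n+1}=n+\frac{23}{48}$ and $\frac{23}{48}\cdot2A>2.56$. Hence
\[
\log\frac{M_{2n+1}}{K_1e^{\mu(n)}/n}\ge\Lambda(\mu):=\frac{2.56(\mu-2)}{\mu^2}+\log\Bigl(1-\frac1\mu\Bigr).
\]
It suffices to show that $\Lambda(\mu)+\log(c_{2n+1}/M_{2n+1})>0$. If $n\ge16$, then $\mu>13.2$, and by \eqref{eq:approx} this sum is at least
\[
\frac{2.56(\mu-2)}{\mu^2}-\frac2{\mu-1}=\frac{0.56\mu^2-7.68\mu+5.12}{\mu^2(\mu-1)}>0.
\]
If $2\le n\le15$, direct evaluation gives $\Lambda(\mu)>0.08$, and Table \ref{table1} gives $c_{2n+1}/M_{2n+1}>0.93>e^{-0.08}$. This proves Theorem \ref{thm:conj}.

We turn to Theorem \ref{thm:ratio}. Every assertion that involves only $c_0,\dots,c_{63}$ is read off from Table \ref{table1}. So let $N\ge62$. Then $18.19<\mu_N<\mu_{N+1}<1.01\mu_N$ and $\xi_{N+1}=\xi_N+\frac12$. By \eqref{eq:dM},
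\begin{equation}\label{eq:step}
\frac{2.3}{\mu_N}<\log\frac{h(\xi_{N+1})}{h(\xi_N)}<\frac A{\mu_N}<0.147.
\end{equation}
Put $\tilde c_{2n+i}=c_{2n+i}/K_i$. From \eqref{eq:approx} and \eqref{eq:step},
\[
\log\frac{\tilde c_{N+1}}{\tilde c_N}>\frac{2.3}{\mu_N}-\log\frac{1+1/\mu_N}{1-1/\mu_N}>0.
\]
Since $K_0/K_1=1+\sqrt2$, this proves the two strict inequalities in \eqref{eq:ratio}. For $N=2n\ge62$, the same estimates give
\[
\frac{c_{2n}}{c_{2n+1}}>(1+\sqrt2)\,e^{-0.147}\,\frac{99}{101}>2,
\]
which proves the remaining assertions. \qed

\section{Further observations}\label{sec:6}
Theorem \ref{thm:mono} requires a smaller error than \eqref{eq:approx} provides. We use the following result \cite[Theorem 1.1]{Su}, which is proved by Rademacher's method.

Let $\sum_Nd(N)q^N=\prod_mE(q^m)^{\nu_m}$, where $m$ runs over a finite set and the $\nu_m$ are nonzero integers. Put $\lambda=-\frac12\sum\nu_m$, $X=24N+\sum m\nu_m$, and
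\[
\Delta_k=-\sum_m\nu_m\frac{\gcd(m,k)^2}m,\qquad \Gamma_k=\prod_m\Bigl(\frac{\gcd(m,k)}m\Bigr)^{\nu_m/2}.
\]
Suppose that $\lambda>0$ and that $\min_m\gcd(m,k)^2/m\ge\Delta_k/24$ for all $k\ge1$. Then, for $N\ge1$ with $X>0$,
\[
d(N)=2\pi\sum_{k:\,\Delta_k>0}\Gamma_k\Bigl(\frac{\Delta_k}X\Bigr)^{(\lambda+1)/2}\frac{\mathcal A_k(N)}k\,I_{\lambda+1}\Bigl(\frac{\pi\sqrt{\Delta_kX}}{6k}\Bigr).
\]
Here $I$ is the modified Bessel function. The number $\mathcal A_k(N)$ is a sum of $\varphi(k)$ roots of unity, it depends only on $N$ modulo $k$, and $\mathcal A_1(N)=1$.

For \eqref{eq:stanley} we have $\lambda=\frac12$ and $X=48\xi_N$. According as $k$ is odd, $2\bmod4$, $4\bmod8$ or $0\bmod8$, we have $\Delta_k=\frac14,-2,13,1$. The corresponding minima are $\frac18,\frac12,1,1$, so the hypotheses hold. With $U(y)=\cosh y-y^{-1}\sinh y$, the formula becomes
\begin{equation}\label{eq:exact}
p_0(N)-p_2(N)=\frac{\sqrt3}{12\xi_N}\sum_{k\not\equiv2\ (\mathrm{mod}\ 4)}\gamma_k\frac{\mathcal A_k(N)}{\sqrt k}\,U(\theta_k\mu_N).
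\end{equation}
Here $\theta_k=\frac4k\sqrt{\Delta_k/13}$, $\gamma_k=\sqrt{13}/2$ for $k\equiv4\pmod8$, and $\gamma_k=1$ otherwise.

We have $\theta_4=1$, $\theta_1=2/\sqrt{13}$, and $\theta_k\le\frac13$ for the other $k$ in the sum. Since $U(y)/y^2$ is increasing, these other terms of the sum total at most
\[
\Bigl\{\Bigl(\frac{36}{13}+\frac{9\sqrt{13}}2\Bigr)\sum_{l\ge3,\ l\text{ odd}}l^{-3/2}+\frac{9\sqrt2}{52}\zeta(\tfrac32)\Bigr\}U(\mu_N/3)<13.8\,U(\mu_N/3)
\]
in absolute value. We have used $\varphi(k)\le k/2$ for even $k$.

As $\mathcal A_4(N)$ has period $4$, it is determined by comparing \eqref{eq:exact} with \eqref{eq:approx}. For $N=2n+i$, the contribution of $k=4$ to \eqref{eq:exact} is therefore $(-1)^nM_N$, apart from the exponentially small part of $U(\mu_N)$. In particular, the true size of the error is given by
\[
c_N-M_N\sim(-1)^n\frac{\sqrt3}{24\xi_N}\,e^{2\mu_N/\sqrt{13}}.
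\]
Now let $N\ge62$ and $\mu=\mu_N>18.19$. Then $U(y)\le\frac12e^y(1-1/\mu)$ for $y=\mu/3$ and for $y=2\mu/\sqrt{13}$. It follows that
\begin{equation}\label{eq:fine}
\Bigl|\frac{c_N}{M_N}-1\Bigr|\le\frac{\sqrt3}{24K_i}\,e^{-\mu}\bigl(e^{2\mu/\sqrt{13}}+14e^{\mu/3}\bigr)\le\frac{0.091}{K_i}\,e^{-0.445\mu}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $r_n=c_{2n}/c_{2n+1}$. By \eqref{eq:approx}, $r_n\to1+\sqrt2$. Table \ref{table1} shows that $r_{13}>r_{14}$ and $r_{14}<r_{15}<\dots<r_{31}$.

Let $n\ge31$, $x=\xi_{2n}$ and $\mu=\mu_{2n}>18.19$. Differentiating the formula in \eqref{eq:dM} gives $-(\log h)''(y)>(\mu(y)-4)/(4y^2)$. Since $x+\frac32<1.05x$,
\[
\log\frac{M_{2n+2}M_{2n+1}}{M_{2n+3}M_{2n}}=-\int_0^1\!\!\int_0^{1/2}(\log h)''(x+y+z)\,dz\,dy>\frac{\mu-4}{8(1.05x)^2}>12.9\,\frac{\mu-4}{\mu^4}.
\]
By \eqref{eq:fine}, replacing each $M_N$ on the left by $c_N$ changes the logarithm by at most
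\[
1.001\cdot0.182\,(K_0^{-1}+K_1^{-1})\,e^{-0.445\mu}<5.2\,e^{-0.445\mu}.
\]
At $\mu=18.19$ we have $12.9(\mu-4)\mu^{-4}>0.00167$ and $5.2e^{-0.445\mu}<0.00159$. The quotient of the first quantity by the second increases with $\mu$. Hence $r_{n+1}>r_n$.
\end{proof}

We do not know an elementary proof of Theorem \ref{thm:mono}. It would be interesting to have one, and also to have a combinatorial proof that $c_{2n}>2c_{2n+1}$ for $n\ge13$.

\begin{thebibliography}{99}
\bibitem{Ak} M.~Akeno, \emph{On elementary estimates for the partition function}, arXiv:2508.00038.
\bibitem{An} G.~E.~Andrews, \emph{On a partition function of Richard Stanley}, Electron. J. Combin. \textbf{11}(2) (2004), R1.
\bibitem{BG} A.~Berkovich and F.~G.~Garvan, \emph{Dissecting the Stanley partition function}, J. Combin. Theory Ser. A \textbf{112} (2005), 277--291; arXiv:math/0409480.
\bibitem{CJZ} W.~Y.~C.~Chen, K.~Q.~Ji and A.~J.~W.~Zhu, \emph{On Stanley's partition function}, arXiv:1006.2450.
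\bibitem{CS} A.~Cohen Antonir and A.~Shapira, \emph{On Erd\H{o}s's method for bounding the partition function}, arXiv:2101.11542.
\bibitem{E} P.~Erd\H{o}s, \emph{On an elementary proof of some asymptotic formulas in the theory of partitions}, Ann. of Math. \textbf{43} (1942), 437--450.
\bibitem{EFP} P.~Erd\H{o}s, W.~Feller and H.~Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.
\bibitem{Ne} D.~J.~Newman, \emph{The evaluation of the constant in the formula for the number of partitions of $n$}, Amer. J. Math. \textbf{73} (1951), 599--601.
\bibitem{P} G.~P\'olya, \emph{Elementarer Beweis einer Thetaformel}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1927), 158--161.
\bibitem{St} R.~P.~Stanley, \emph{Some remarks on sign-balanced and maj-balanced posets}, Adv. in Appl. Math. \textbf{34} (2005), 880--902.
\bibitem{Su} E.~Sussman, \emph{Rademacher series for $\eta$-quotients}, arXiv:1710.03415.
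\bibitem{W} S.~Wigert, \emph{Sur quelques fonctions arithm\'etiques}, Acta Math. \textbf{37} (1914), 113--140.
\end{thebibliography}

\end{document}
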